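\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.25cm,right=2.25cm,top=2.2cm,bottom=2.2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\vphi}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\Hu}{H^1(\Omega)}
\newcommand{\Li}{L^\infty(\Omega)}
\newcommand{\Lz}{L^2_{(0)}(\Omega)}
\newcommand{\Wz}{W_{(0)}}
\newcommand{\Hk}{\mathcal H_k}
\newcommand{\Dk}{\mathcal D_k}
\newcommand{\Uk}{\mathcal U_k}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Convergence to equilibrium by convex reduction]{Convergence to equilibrium for the Cahn--Hilliard equation\\ with non-degenerate mobility and singular potential:\\ a short proof by convex reduction}
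\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grasselli and Poiatti showed that every global weak solution of the Cahn--Hilliard equation with continuous non-degenerate mobility and analytic singular potential converges in $H^1$ to one equilibrium, in two and three dimensions. We give a short proof of their theorem under the same hypotheses. A penalty on finitely many Fourier modes makes the free energy strongly convex. The minimum of the penalized energy is an analytic function of finitely many variables, and it differs from the energy of the solution by at most a multiple of the dissipation rate. The classical \L ojasiewicz inequality for this function then gives convergence. We use neither De Giorgi iterations nor the \L ojasiewicz--Simon inequality, and the solution is never shown to be separated from the pure phases. The same proof covers the Abels--Garcke--Gr\"un system.
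\end{abstract}

\maketitle

\section{Introduction}

The Cahn--Hilliard equation \cite{CH} describes the separation of a binary mixture into two phases. In a bounded domain $\Omega\subset\R^d$, $d\in\{2,3\}$, the concentration difference $\vphi$ and the chemical potential $\mu$ solve
\begin{align}
&\partial_t\vphi=\Div(m(\vphi)\nabla\mu),\qquad \mu=-\Delta\vphi+f'(\vphi),&&\text{in }\Omega\times(0,\infty),\label{CH1}\\
&\partial_\bn\vphi=\partial_\bn\mu=0,&&\text{on }\partial\Omega\times(0,\infty),\label{CH2}\\
&\vphi(0)=\vphi_0,&&\text{in }\Omega.\label{CH3}
\end{align}
The mobility $m$ is continuous and positive on $[-1,1]$. The model case for $f$ is the Flory--Huggins potential
\begin{equation}\label{FH}
f(s)=\frac\theta2\big((1+s)\ln(1+s)+(1-s)\ln(1-s)\big)-\frac{\theta_0}2s^2,\qquad 0<\theta<\theta_0,
\end{equation}
whose derivative blows up at the pure phases $\pm1$. The evolution conserves the mean of $\vphi$ and dissipates the free energy
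\[
E(\vphi)=\int_\Omega\Big(\frac12|\nabla\vphi|^2+f(\vphi)\Big)\dd x .
\]
We shall also treat the model of Abels, Garcke and Gr\"un \cite{AGG} (AGG for short) for two viscous fluids with different densities:
\begin{equation}\label{AGG}
\begin{aligned}
&\partial_t(\rho(\vphi)\bu)+\Div\big(\bu\otimes(\rho(\vphi)\bu+\mathbf J)\big)-\Div(\nu(\vphi)D\bu)+\nabla\pi=\mu\nabla\vphi,\qquad\Div\bu=0,\\
&\partial_t\vphi+\bu\cdot\nabla\vphi=\Div(m(\vphi)\nabla\mu),\qquad\mu=-\Delta\vphi+f'(\vphi).
\end{aligned}
\end{equation}
Here $D\bu$ is the symmetric gradient of the velocity and $\mathbf J=-\frac{\rho_1-\rho_2}2m(\vphi)\nabla\mu$. Conditions \eqref{CH2}--\eqref{CH3} are supplemented by $\bu=\mathbf 0$ on $\partial\Omega$ and $\bu(0)=\bu_0$.

Equilibria need not be isolated, so the decay of the energy does not by itself force a trajectory to converge. For constant mobility, convergence was proved by Rybka and Hoffmann \cite{RH} for smooth potentials and by Abels and Wilke \cite{AW} for singular ones. The argument of \cite{AW} shows that the solution becomes regular and eventually stays away from $\pm1$, so that a \L ojasiewicz--Simon inequality applies. Non-constant mobilities were handled in two dimensions in \cite{CGGG}, again through regularization.

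In three dimensions such regularization is not known for non-constant mobility. Grasselli and Poiatti \cite{GP} nevertheless proved convergence for every weak solution that satisfies an energy inequality, both for \eqref{CH1} and for \eqref{AGG}. They first describe the $\omega$-limit set by passing to the limit in time translates of the equation. They then run a De Giorgi iteration to separate $\vphi(t)$ from $\pm1$ at those large times when $\nabla\mu(t)$ is bounded in $L^2$ by a fixed constant. At these times they apply the \L ojasiewicz--Simon inequality of \cite{AW}, and they conclude with a lemma of Feireisl and Simondon \cite{FS}. The scheme has since been carried over to other systems, see for instance \cite{GOPW}.

The purpose of this note is to give a simpler proof of the two convergence theorems of \cite{GP}. The idea is to replace $\vphi(t)$ by a nearby function which is automatically separated from $\pm1$. Let $P$ be the projection onto the span $X$ of the Neumann eigenfunctions with eigenvalues in $(0,2\theta_0]$, and set
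\[
G(\eta)=\min_v\Big\{E(v)+\frac{\theta_0}2\norm{Pv-\eta}_{L^2(\Omega)}^2\Big\},\qquad\eta\in X,
\]
where $v$ has the prescribed mean. On the low modes the penalty cancels the concave part of $E$, and on the high modes the gradient term dominates it. The problem is therefore strongly convex. Its Euler--Lagrange equation has a bounded right-hand side, so the maximum principle keeps the minimizer away from $\pm1$, and $G$ is analytic on the finite-dimensional space $X$. Strong convexity also gives, at almost every time,
\[
0\le E(\vphi)-G(P\vphi)\le C\norm{\nabla\mu}^2_{L^2(\Omega)},\qquad \norm{G'(P\vphi)}_{L^2(\Omega)}\le C\norm{\nabla\mu}_{L^2(\Omega)}.
\]
\L ojasiewicz's inequality for $G$ then takes the place of both the De Giorgi iteration and the infinite-dimensional gradient inequality. The same reduction identifies the $\omega$-limit set, with no passage to the limit in the evolution equation.

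The ingredients have a history. Adding a finite-rank term to reduce to \L ojasiewicz's inequality is the device behind Simon's proof of his inequality \cite{Simon} (see also \cite{Chill}), where it is used locally, near a critical point. Global reductions based on convexity are classical in critical point theory \cite{Amann}. The function $G$ is a partial Moreau envelope, and the behavior of \L ojasiewicz inequalities under such partial minimizations has been studied in optimization \cite{YLP}. For nonlocal energies with singular entropy, nonsmooth gradient inequalities appear in \cite{FIP,GG}. From \cite{GP} we keep the weak $\omega$-limit set, the recovery of strong convergence from the energy, and the use of the tail integral of the dissipation as in \cite{FS}. What we add is the observation that the convex reduction can be compared directly with a weak solution.

Section~\ref{sec:pre} fixes the setting and Section~\ref{sec:main} contains the statements. Two lemmas are proved in Sections~\ref{sec:red} and~\ref{sec:omega}, and the convergence theorem in Section~\ref{sec:conv}. Section~\ref{sec:AGG} deals with the AGG system. The Appendix states the two classical results that we use beyond linear elliptic theory.

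\section{Preliminaries}\label{sec:pre}

\subsection{Notation and functional setting}
Throughout, $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded domain of class $C^2$. We write $\norm\cdot$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, also for vector and matrix fields. The mean of $v$ is $\overline v$, and $\Pi v=v-\overline v$. We set
\[
\Lz=\{v\in L^2(\Omega):\overline v=0\},\qquad W=\{v\in H^2(\Omega):\partial_\bn v=0\},\qquad \Wz=W\cap\Lz .
\]
We use freely Poincar\'e's inequality, the compact embedding $H^2(\Omega)\hookrightarrow C(\overline\Omega)$, and the fact that $-\Delta:\Wz\to\Lz$ is an isomorphism. The constants $c,C>0$ may change from line to line and never depend on time.

Fix $k\in(-1,1)$ and define
\begin{align*}
\Hk&=\{v\in\Hu:\ |v|\le1\text{ a.e.},\ \overline v=k\},\\
\Dk&=\{v\in\Hk\cap W:\ |v|<1\text{ a.e.},\ f'(v)\in L^2(\Omega)\},\\
\Uk&=\{v\in k+\Wz:\ \norm v_{\Li}<1\}.
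\end{align*}
Thus $\Uk\subset\Dk\subset\Hk$, and $\Uk$ is open in $k+\Wz$. For $v\in\Dk$ we put $\mu_v=-\Delta v+f'(v)$.

\subsection{Main assumptions}
\begin{enumerate}[label=\textnormal{(A\arabic*)},leftmargin=*]
\item\label{A1} $m\in C([-1,1])$ and $0<m_*\le m\le m^*$.
\item\label{A2} $f(s)=F(s)-\frac{\theta_0}2s^2$, where $\theta_0>0$, $F\in C([-1,1])\cap C^2(-1,1)$, $F''\ge0$, and $F'(s)\to\pm\infty$ as $s\to\pm1$.
\end{enumerate}
These conditions are implied by those of \cite{GP}, and \ref{A2} holds for \eqref{FH}. For the AGG system we also require:
\begin{enumerate}[label=\textnormal{(H\arabic*)},leftmargin=*]
\item\label{H1} $\nu\in W^{1,\infty}(\R)$ and $0<\nu_*\le\nu\le\nu^*$.
\item\label{H2} $\rho(s)=\frac{1+s}2\rho_1+\frac{1-s}2\rho_2$ with $\rho_1,\rho_2>0$.
\end{enumerate}

\subsection{Global weak solutions}
We work with the solutions considered in \cite{GP}. Their existence is discussed in \cite{BB,ADG} and \cite[Section 2.3]{GP}, and plays no role in the proofs.

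\begin{definition}\label{def:weak}
Let $\vphi_0\in\Hk$. A global weak solution of \eqref{CH1}--\eqref{CH3} is a pair $(\vphi,\mu)$ with
\[
\vphi\in BC([0,\infty);\Hu)\cap L^2_{\rm loc}([0,\infty);W),\quad\partial_t\vphi\in L^2(0,\infty;\Hu'),\quad\mu\in L^2_{\rm loc}([0,\infty);\Hu),
\]
such that $\vphi(0)=\vphi_0$, the relations $|\vphi|<1$ and $\mu=-\Delta\vphi+f'(\vphi)$ hold a.e.\ in $\Omega\times(0,\infty)$, and
\begin{equation}\label{weak}
\langle\partial_t\vphi,v\rangle+(m(\vphi)\nabla\mu,\nabla v)=0\qquad\text{for all }v\in\Hu\text{ and a.a. }t>0 .
\end{equation}
Moreover, for every $t\ge0$ and almost every $s\in[0,t]$, including $s=0$,
\begin{equation}\label{EI}
E(\vphi(t))+\int_s^t\!\!\int_\Omega m(\vphi)|\nabla\mu|^2\dd x\dd\tau\le E(\vphi(s)).
\end{equation}
\end{definition}

For a global weak solution $(\bu,\vphi,\mu)$ of the AGG system, with $\vphi_0\in\Hk$ and solenoidal $\bu_0\in L^2(\Omega)^d$, we need only the following properties. The velocity is weakly continuous in $L^2(\Omega)^d$ and belongs to $L^2(0,\infty;H^1_0(\Omega)^d)$. The pair $(\vphi,\mu)$ is as in Definition~\ref{def:weak}, with three changes: $\vphi$ is only weakly continuous in $\Hu$, equation \eqref{weak} becomes
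\begin{equation}\label{weakAGG}
\langle\partial_t\vphi,v\rangle-(\vphi\bu,\nabla v)+(m(\vphi)\nabla\mu,\nabla v)=0,
\end{equation}
and \eqref{EI} becomes, for the same $s$ and $t$,
\begin{equation}\label{EIAGG}
E_{\rm tot}(t)+\int_s^t\!\!\int_\Omega\big(\nu(\vphi)|D\bu|^2+m(\vphi)|\nabla\mu|^2\big)\dd x\dd\tau\le E_{\rm tot}(s),
\end{equation}
where $E_{\rm tot}=E(\vphi)+\frac12\int_\Omega\rho(\vphi)|\bu|^2\dd x$.

In both problems the test function $v=1$ shows that the mean is conserved. Hence
\begin{equation}\label{P0}
\vphi(t)\in\Hk\ \text{ for all }t\ge0,\qquad \vphi(t)\in\Dk\ \text{ and }\ \mu_{\vphi(t)}=\mu(t)\in\Hu\ \text{ for a.a. }t>0 .
\end{equation}

\section{Main results}\label{sec:main}

\subsection{The Cahn--Hilliard equation with non-degenerate mobility}
The set of equilibria and the weak $\omega$-limit set of a solution are
\begin{align*}
\mathcal S&=\{\psi\in\Dk:\ -\Delta\psi+f'(\psi)\text{ is constant in }\Omega\},\\
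\omega(\vphi)&=\{\psi\in\Hk:\ \vphi(t_n)\rightharpoonup\psi\text{ in }\Hu\text{ for some }t_n\to\infty\}.
\end{align*}
Let $X\subset\Wz$ be the span of the eigenfunctions of the Neumann Laplacian with eigenvalues in $(0,2\theta_0]$. It is a finite-dimensional space, possibly $\{0\}$, which we equip with the inner product of $L^2(\Omega)$. Let $P:L^2(\Omega)\to X$ be the orthogonal projection, and define
\[
L_\eta(v)=E(v)+\frac{\theta_0}2\norm{Pv-\eta}^2,\qquad\eta\in X,\ v\in\Hk .
\]
The first lemma concerns the energy only.

\begin{lemma}\label{lem:red}
Assume \ref{A2}. For each $\eta\in X$ the functional $L_\eta$ has a unique minimizer $\Phi(\eta)$ on $\Hk$, and $\Phi(\eta)\in\Uk$. Set $G(\eta)=L_\eta(\Phi(\eta))$, and denote by $G'$ the gradient of $G$ in $X$.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*]
\item The maps $\Phi:X\to H^2(\Omega)$ and $G:X\to\R$ are of class $C^1$. They are real analytic if $F$ is real analytic in $(-1,1)$.
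\item There is $C>0$ such that every $v\in\Dk$ with $\mu_v\in\Hu$ satisfies
\[
\norm{v-\Phi(Pv)}_{\Hu}+\norm{G'(Pv)}\le C\norm{\nabla\mu_v},\qquad 0\le E(v)-G(Pv)\le C\norm{\nabla\mu_v}^2 .
\]
\item If $\psi=\Phi(P\psi)$, then $\psi\in\mathcal S$.
\end{enumerate}
\end{lemma}

Its first consequence is a description of the $\omega$-limit set (compare \cite[Lemma 3.3]{GP}).

\begin{lemma}\label{lem:omega}
Assume \ref{A1}--\ref{A2} and let $(\vphi,\mu)$ be a global weak solution of \eqref{CH1}--\eqref{CH3}. Then $\omega(\vphi)$ is a nonempty subset of $\mathcal S$ and is compact in $H^2(\Omega)$. Moreover,
\[
\max_{\psi\in\omega(\vphi)}\norm\psi_{\Li}<1,\qquad\lim_{t\to\infty}\dist_{\Hu}(\vphi(t),\omega(\vphi))=0 .
\]
\end{lemma}

The main result is \cite[Theorem 3.5]{GP}.

\begin{theorem}\label{thm:CH}
Assume \ref{A1}--\ref{A2} and let $F$ be real analytic in $(-1,1)$. For every $\vphi_0\in\Hk$ and every global weak solution of \eqref{CH1}--\eqref{CH3} there is $\vphi_\infty\in\mathcal S$ such that $\omega(\vphi)=\{\vphi_\infty\}$ and
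\[
\lim_{t\to\infty}\norm{\vphi(t)-\vphi_\infty}_{\Hu}=0 .
\]
\end{theorem}

\subsection{The Abels--Garcke--Gr\"un system with non-degenerate mobility}
The next statement contains \cite[Theorem 3.9]{GP}.

\begin{theorem}\label{thm:AGG}
Assume \ref{A1}--\ref{A2} and \ref{H1}--\ref{H2}, and let $(\bu,\vphi,\mu)$ be a global weak solution of the AGG system. Then $\norm{\bu(t)}\to0$ as $t\to\infty$, and $\vphi$ satisfies the conclusions of Lemma~\ref{lem:omega}. If $F$ is real analytic in $(-1,1)$, then $\vphi(t)$ converges in $\Hu$ to a single $\vphi_\infty\in\mathcal S$.
\end{theorem}

\begin{remark}
In \cite{GP} the decay of $\bu$ is derived from a separate inequality for the kinetic energy. Here the total energy inequality \eqref{EIAGG} suffices.
\end{remark}

\section{Proof of Lemma \ref{lem:red}}\label{sec:red}

\textbf{Step 1. Convexity.} Expansion in eigenfunctions gives
\begin{equation}\label{gap}
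\theta_0\big(\norm z^2-\norm{Pz}^2\big)\le\tfrac12\norm{\nabla z}^2\qquad\text{for all }z\in\Hu\text{ with }\overline z=0 .
\end{equation}
For $v\in\Dk$ set $A(v)=\Pi\mu_v+\theta_0Pv\in\Lz$. Let $w\in\Hk$ and $z=w-v$, so that $\overline z=0$. Expand the quadratic terms of $L_\eta(w)$ around $v$ and use $F(w)\ge F(v)+F'(v)z$. The terms linear in $z$ add up to $(A(v)-\theta_0\eta,z)$, and the quadratic ones to $\frac12\norm{\nabla z}^2-\frac{\theta_0}2(\norm z^2-\norm{Pz}^2)$. By \eqref{gap},
\begin{equation}\label{convex}
L_\eta(w)\ge L_\eta(v)+(A(v)-\theta_0\eta,\,w-v)+\tfrac14\norm{\nabla(w-v)}^2 .
\end{equation}
In particular, any solution of
\begin{equation}\label{EL}
A(v)=\theta_0\eta,\qquad v\in\Uk,
\end{equation}
is the unique minimizer of $L_\eta$ on $\Hk$.

\medskip
\textbf{Step 2. Solvability of \eqref{EL}.} Let $Y$ be the set of $\eta\in X$ for which \eqref{EL} has a solution. Since $A(k)=0$, we have $0\in Y$. We show that $Y$ is open and closed, so that $Y=X$.

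The maps $v\mapsto F(v)$ and $v\mapsto F'(v)$ are $C^1$ from the open unit ball of $C(\overline\Omega)$ into $C(\overline\Omega)$. They are analytic if $F$ is, because the Taylor coefficients of $F$ then obey uniform geometric bounds on each compact subinterval of $(-1,1)$. Hence $E:\Uk\to\R$ and $A:\Uk\to\Lz$ have the same regularity. The derivative
\[
A'(v)z=-\Delta z+\Pi(f''(v)z)+\theta_0Pz,\qquad z\in\Wz,
\]
is a compact perturbation of the isomorphism $-\Delta:\Wz\to\Lz$. It is injective, since \eqref{gap} and $F''\ge0$ give $(A'(v)z,z)\ge\frac12\norm{\nabla z}^2$. Thus it is an isomorphism, and $Y$ is open by the inverse function theorem (Lemma~\ref{lem:IFT}).

To see that $Y$ is closed, write \eqref{EL} as
\[
-\Delta v+F'(v)=\lambda+h,\qquad\lambda=\overline{\mu_v}\in\R,\qquad h=\theta_0(v-Pv+\eta).
\]
As $|v|\le1$ and $X\subset C(\overline\Omega)$ has finite dimension, $M:=\norm h_{\Li}\le C(1+\norm\eta)$. Test the equation with $\zeta=(F'(v)-\lambda-M)^+$, which lies in $\Hu$ because $v\in\Uk$. Since $(\nabla v,\nabla\zeta)\ge0$, we get $\norm\zeta^2\le0$, that is, $F'(v)\le\lambda+M$. In the same way $F'(v)\ge\lambda-M$. The continuous function $v$ takes its mean value $k$ somewhere, so
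\[
\norm{F'(v)-F'(k)}_{\Li}\le2M .
\]
Consequently, for $\eta$ in a bounded set, the values of $v$ stay in a fixed compact subinterval of $(-1,1)$, and $-\Delta v=\Pi(h-F'(v))$ is bounded in $L^2(\Omega)$. If $Y\ni\eta_n\to\eta$, a subsequence of the corresponding solutions therefore converges, weakly in $H^2(\Omega)$ and uniformly, to some $v\in\Uk$, and this $v$ solves \eqref{EL}.

\medskip
\textbf{Step 3. Conclusion.} By Steps 1 and 2 the minimizer $\Phi(\eta)$ exists and is the only solution of \eqref{EL}. Near each point, $\Phi$ thus coincides with $\eta\mapsto A^{-1}(\theta_0\eta)$ for a local inverse $A^{-1}$, and (i) follows. If $\psi=\Phi(P\psi)$, then \eqref{EL} reads $\Pi\mu_\psi=0$, which is (iii). Since $\Phi(\eta)$ is a critical point of $L_\eta$ in $\Uk$, the chain rule gives
\begin{equation}\label{grad}
G'(\eta)=\theta_0\big(\eta-P\Phi(\eta)\big).
\end{equation}
For (ii), take $\eta=Pv$ and $w=\Phi(Pv)$ in \eqref{convex}. Then $L_\eta(v)=E(v)$, $L_\eta(w)=G(Pv)$ and $A(v)-\theta_0\eta=\Pi\mu_v$. The minimality of $w$, \eqref{convex} and Poincar\'e's inequality yield
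\[
0\le E(v)-G(Pv)\le C\norm{\nabla\mu_v}\,\norm{\nabla(v-w)}-\tfrac14\norm{\nabla(v-w)}^2 .
\]
Hence $\norm{v-w}_{\Hu}\le C\norm{\nabla\mu_v}$ and $E(v)-G(Pv)\le C\norm{\nabla\mu_v}^2$. Finally, $G'(Pv)=\theta_0P(v-w)$ by \eqref{grad}. \qed

\section{Proof of Lemma \ref{lem:omega}}\label{sec:omega}

Put $Z=\norm{\nabla\mu}$, $K=0$ and $e(t)=E(\vphi(t))+K(t)$. We carry the term $K$ along because it will be the kinetic energy in Section~\ref{sec:AGG}. In this section and the next we use only \eqref{P0}, the sign $K\ge0$, and the following consequences of \eqref{weak}, \eqref{EI} and \ref{A1}:
\begin{align}
&e(t)+c\int_s^tZ^2\dd\tau\le e(s)&&\text{for all }t\ge0\text{ and a.a. }s\in[0,t],\text{ including }s=0,\label{P1}\\
&\norm{\nabla\mu}+\norm{\partial_t\vphi}_{\Hu'}+K^{1/2}\le CZ&&\text{a.e. in }(0,\infty).\label{P2}
\end{align}
Since $f$ is bounded, \eqref{P1} with $s=0$ shows that $e$ is bounded, that $\vphi$ is bounded in $\Hu$, and that $Z\in L^2(0,\infty)$. Define
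\[
e_\infty=\limsup_{t\to\infty}e(t),\qquad y(s)=\int_s^\infty Z^2\dd\tau .
\]
Let $t\to\infty$ in \eqref{P1} along a sequence that realizes the upper limit, and apply Lemma~\ref{lem:red}(ii) together with \eqref{P2}. We find a null set $N$ such that, for all $s\notin N$,
\begin{gather}
c\,y(s)\le e(s)-e_\infty,\label{tail}\\
\norm{\vphi(s)-\Phi(P\vphi(s))}_{\Hu}+\norm{G'(P\vphi(s))}\le CZ(s),\qquad|e(s)-G(P\vphi(s))|\le CZ(s)^2.\label{compare}
\end{gather}
By \eqref{tail} and the definition of $e_\infty$, we have $e(s)\to e_\infty$ as $s\to\infty$ outside $N$.

Suppose that $t_n\to\infty$ and $\vphi(t_n)\rightharpoonup\psi$ in $\Hu$. As $Z\in L^2(0,\infty)$, we can pick $s_n\in(t_n,t_n+1)\setminus N$ with $Z(s_n)\to0$. By \eqref{P2},
\[
\norm{\vphi(s_n)-\vphi(t_n)}_{\Hu'}\le C\int_{t_n}^{t_n+1}Z\dd\tau\to0 .
\]
So $\vphi(s_n)\rightharpoonup\psi$ in $\Hu$ as well, and $P\vphi(s_n)\to P\psi$. Passing to the limit in \eqref{compare} at $s=s_n$, we obtain
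\begin{equation}\label{limit}
\psi=\Phi(P\psi),\qquad e_\infty=G(P\psi)=E(\psi).
\end{equation}
In particular $\psi\in\mathcal S$, by Lemma~\ref{lem:red}(iii). Next, $\vphi(t_n)\to\psi$ in $L^2(\Omega)$ and $f\in C([-1,1])$, so $\int_\Omega f(\vphi(t_n))\dd x\to\int_\Omega f(\psi)\dd x$. Therefore
\[
\limsup_{n\to\infty}\Big(\tfrac12\norm{\nabla\vphi(t_n)}^2+K(t_n)\Big)\le e_\infty-\int_\Omega f(\psi)\dd x=\tfrac12\norm{\nabla\psi}^2 .
\]
Together with the weak convergence, this forces $\vphi(t_n)\to\psi$ in $\Hu$ and $K(t_n)\to0$.

Every sequence of times tending to infinity has a subsequence along which $\vphi$ converges weakly. Hence $\omega(\vphi)\neq\emptyset$ and
\begin{equation}\label{attract}
\dist_{\Hu}(\vphi(t),\omega(\vphi))\to0,\qquad K(t)\to0,\qquad\text{as }t\to\infty .
\end{equation}
Being the set of strong limit points of the trajectory, $\omega(\vphi)$ is closed in $\Hu$. By \eqref{limit} it is contained in $\Phi(B)$, where $B=\{\eta\in X:\norm\eta^2\le|\Omega|\}$, and $\Phi(B)$ is a compact subset of $\Uk$ for the $H^2$ topology. Thus $\omega(\vphi)$ is compact in $H^2(\Omega)$, and the maximum of $\norm\cdot_{\Li}$ on it is less than $1$. \qed

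\section{Proof of Theorem \ref{thm:CH}}\label{sec:conv}

Now $G$ is real analytic on $X$, and by \eqref{limit} it equals $e_\infty$ on the compact set $P\omega(\vphi)$. Cover this set by finitely many of the neighborhoods given by \L ojasiewicz's inequality (Lemma~\ref{lem:Loj}), chosen so small that $|G-e_\infty|\le1$ on them, and let $\vartheta\in(0,\frac12]$ be the smallest of their exponents. On their union,
\[
|G(\eta)-e_\infty|^{1-\vartheta}\le C\norm{G'(\eta)} .
\]
By \eqref{attract}, $P\vphi(s)$ lies in this union for all $s$ larger than some $T$. Hence \eqref{tail} and \eqref{compare} give, for almost all $s>T$,
\[
c\,y(s)\le|G(P\vphi(s))-e_\infty|+CZ(s)^2\le C\big(Z(s)^{1/(1-\vartheta)}+Z(s)^2\big).
\]
It follows that
\begin{equation}\label{ode}
y(s)^{1-\vartheta}\le CZ(s)\qquad\text{for a.a. }s>T .
\end{equation}
Indeed, if $Z(s)\le1$ we use $1/(1-\vartheta)\le2$, and if $Z(s)>1$ we use that $y$ is bounded.

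The function $y$ is absolutely continuous and nonincreasing, with $y'=-Z^2$. As long as $y>0$, \eqref{ode} gives
\[
-(y^\vartheta)'=\vartheta\,y^{\vartheta-1}Z^2\ge cZ\qquad\text{a.e.}
\]
If $y$ vanishes at some time, then $Z=0$ a.e.\ from that time on. In either case,
\[
\int_T^\infty Z\dd\tau\le C\,y(T)^\vartheta<\infty .
\]
By \eqref{P2}, $\partial_t\vphi\in L^1(T,\infty;\Hu')$, so $\vphi(t)$ has a limit in $\Hu'$ as $t\to\infty$. Thus $\omega(\vphi)$ consists of a single point $\vphi_\infty$. By Lemma~\ref{lem:omega}, $\vphi_\infty\in\mathcal S$ and $\vphi(t)\to\vphi_\infty$ in $\Hu$. \qed

\section{The Abels--Garcke--Gr\"un system with non-degenerate mobility}\label{sec:AGG}

\begin{proof}[Proof of Theorem \ref{thm:AGG}]
Set
\[
K=\frac12\int_\Omega\rho(\vphi)|\bu|^2\dd x,\qquad Z=\big(\norm{\nabla\mu}^2+\norm{D\bu}^2\big)^{1/2},\qquad e=E(\vphi)+K=E_{\rm tot}.
\]
Then \eqref{EIAGG} gives \eqref{P1} with $c=\min\{m_*,\nu_*\}$. For almost every $t$, Korn's and Poincar\'e's inequalities in $H^1_0(\Omega)^d$ give $\norm\bu\le C\norm{D\bu}$, while \eqref{weakAGG} and $|\vphi|\le1$ give
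\[
\norm{\partial_t\vphi}_{\Hu'}\le\norm\bu+m^*\norm{\nabla\mu}.
\]
Since $K\le\frac12\max\{\rho_1,\rho_2\}\norm\bu^2$, this proves \eqref{P2}. Sections~\ref{sec:omega} and~\ref{sec:conv} therefore apply as written and give all the assertions about $\vphi$. Finally, $\frac12\min\{\rho_1,\rho_2\}\norm{\bu(t)}^2\le K(t)\to0$ by \eqref{attract}.
\end{proof}

\appendix
\section{Two classical results}

\subsection{The inverse function theorem}
For the analytic case see \cite[Chapter 4]{BT}.

\begin{lemma}\label{lem:IFT}
Let $A$ be a $C^1$ map from an open subset of a Banach space into a Banach space, and suppose that $A'(v)$ is an isomorphism. Then $A$ maps an open neighborhood of $v$ bijectively onto an open neighborhood of $A(v)$, and the inverse is $C^1$. If $A$ is real analytic, so is the inverse.
\end{lemma}

\subsection{\L ojasiewicz's inequality}
The following is due to \L ojasiewicz \cite{Loj}. It is trivial when $G'(\eta_0)\ne0$.

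\begin{lemma}\label{lem:Loj}
Let $G$ be a real analytic function on a finite-dimensional Euclidean space $X$, and let $\eta_0\in X$. There are $\vartheta\in(0,\frac12]$, $C>0$ and an open neighborhood of $\eta_0$ on which
\[
|G(\eta)-G(\eta_0)|^{1-\vartheta}\le C\norm{G'(\eta)} .
\]
\end{lemma}

\begin{thebibliography}{99}

\bibitem{ADG}
{\sc H.~Abels, D.~Depner, and H.~Garcke}, {\em Existence of weak solutions for a diffuse interface model for two-phase flows of incompressible fluids with different densities}, J. Math. Fluid Mech., 15 (2013), 453--480.

\bibitem{AGG}
{\sc H.~Abels, H.~Garcke, and G.~Gr\"un}, {\em Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities}, Math. Models Methods Appl. Sci., 22 (2012), 1150013.

\bibitem{AW}
{\sc H.~Abels and M.~Wilke}, {\em Convergence to equilibrium for the Cahn--Hilliard equation with a logarithmic free energy}, Nonlinear Anal., 67 (2007), 3176--3193.

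\bibitem{Amann}
{\sc H.~Amann}, {\em Saddle points and multiple solutions of differential equations}, Math. Z., 169 (1979), 127--166.

\bibitem{BB}
{\sc J.W.~Barrett and J.F.~Blowey}, {\em Finite element approximation of the Cahn--Hilliard equation with concentration dependent mobility}, Math. Comp., 68 (1999), 487--517.

\bibitem{BT}
{\sc B.~Buffoni and J.~Toland}, {\em Analytic Theory of Global Bifurcation}, Princeton University Press, Princeton, NJ, 2003.

\bibitem{CH}
{\sc J.W.~Cahn and J.E.~Hilliard}, {\em Free energy of a nonuniform system. I. Interfacial free energy}, J. Chem. Phys., 28 (1958), 258--267.

\bibitem{Chill}
{\sc R.~Chill}, {\em On the \L ojasiewicz--Simon gradient inequality}, J. Funct. Anal., 201 (2003), 572--601.

\bibitem{CGGG}
{\sc M.~Conti, P.~Galimberti, S.~Gatti, and A.~Giorgini}, {\em New results for the Cahn--Hilliard equation with non-degenerate mobility: well-posedness and longtime behavior}, Calc. Var. Partial Differential Equations, 64 (2025), Paper No. 87.

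\bibitem{FIP}
{\sc E.~Feireisl, F.~Issard-Roch, and H.~Petzeltov\'a}, {\em A non-smooth version of the \L ojasiewicz--Simon theorem with applications to non-local phase-field systems}, J. Differential Equations, 199 (2004), 1--21.

\bibitem{FS}
{\sc E.~Feireisl and F.~Simondon}, {\em Convergence for semilinear degenerate parabolic equations in several space dimensions}, J. Dynam. Differential Equations, 12 (2000), 647--673.

\bibitem{GG}
{\sc H.~Gajewski and J.A.~Griepentrog}, {\em A descent method for the free energy of multicomponent systems}, Discrete Contin. Dyn. Syst., 15 (2006), 505--528.

\bibitem{GOPW}
{\sc M.~Grasselli, B.~Ouyang, A.~Poiatti, and H.~Wu}, {\em The Cahn--Hilliard--Darcy--Forchheimer system with surfactant: existence and long-time behavior of global weak solutions}, arXiv:2603.22172 (2026).

\bibitem{GP}
{\sc M.~Grasselli and A.~Poiatti}, {\em Convergence to equilibrium of weak solutions to the Cahn--Hilliard equation with non-degenerate mobility and singular potential}, arXiv:2510.17296 (2025).

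\bibitem{Loj}
{\sc S.~\L ojasiewicz}, {\em Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels}, in Les \'Equations aux D\'eriv\'ees Partielles (Paris, 1962), CNRS, Paris, 1963, 87--89.

\bibitem{RH}
{\sc P.~Rybka and K.-H.~Hoffmann}, {\em Convergence of solutions to Cahn--Hilliard equation}, Comm. Partial Differential Equations, 24 (1999), 1055--1077.

\bibitem{Simon}
{\sc L.~Simon}, {\em Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. (2), 118 (1983), 525--571.

\bibitem{YLP}
{\sc P.~Yu, G.~Li, and T.K.~Pong}, {\em Kurdyka--\L ojasiewicz exponent via inf-projection}, Found. Comput. Math., 22 (2022), 1171--1217.

\end{thebibliography}

\end{document}
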